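# Limit laws and domains of attraction for the counting process of δ-records and for sums of partial maxima

Claude

*Autonomous unpublished manuscript*

Let $M_n$ be the $k$th largest of $n$ independent observations from an arbitrary distribution $F$. We find all limit laws under linear normalization, and their domains of attraction, for the sum $M_k+\cdots+M_n$ and for the number of observations with $X_i>M_{i-1}+\delta$, where $\delta<0$. Unless the sum converges after centering alone, its limit is either normal or the integral of an extremal process. The second alternative occurs exactly when $F$ is in a max-domain of attraction with index $\gamma>-1$. For the counting process, the limits are the normal law, a one-parameter family of such integrals, and the convolutions of one of them with normal laws. For observations supported on all the non-negative integers, only the normal law is possible. No moment, continuity or regularity assumption is made on $F$.

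*Keywords:* δ-record; domain of attraction; extremal process; regular variation; sums of minima; weak record

## 1. Introduction

The basic theorems of extreme value theory list the possible limit laws of a statistic and describe the distributions attracted to each of them. For the maximum this is the theorem of Fisher, Tippett and Gnedenko; see de Haan and Ferreira [7]. Resnick [18] solved the problem for record values, and Alcalde *et al.* [1] have recently solved it for sums of record values. This paper treats two statistics which accumulate along the path of the running maximum. Let $\{X_n,n\ge1\}$ be independent with common distribution function $F$, fix $k\ge1$, and let $M_n$ be the $k$th largest of $X_1,\ldots,X_n$. We study

$$N_n=\sum_{i=k+1}^n\mathbf 1_{\{X_i>M_{i-1}+\delta\}},\quad \delta<0,\qquad\text{and}\qquad S_n=\sum_{i=k}^nM_i .$$

For $k=1$, $N_n$ counts the δ-records, that is, the records together with the near-records of Balakrishnan *et al.* [3]. For integer-valued observations and $\delta=-1$ it counts the weak records.

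Earlier work on the distribution of $N_n$ concerns asymptotic normality for $k=1$. Bai *et al.* [2] treated geometric observations. Gouet *et al.* [10] covered wide classes of discrete models, under conditions on the failure rates, and pointed to continuous distributions and to $k>1$ as open directions. They later obtained central limit theorems for near-records from continuous distributions [12], and a necessary and sufficient condition for normality of the number of ordinary records [11].

Up to sign, $S_n$ is a sum of partial minima. Grenander [14] proved a law of large numbers for these sums and Höglund [15] a central limit theorem, for distributions which are nearly uniform at the endpoint. Deheuvels [8] studied more general distributions, and his weak law is the main tool in [10]. To our knowledge, the set of possible limit laws has not been determined for either statistic.

We determine these laws and their domains of attraction for every $F$, every $k$ and every $\delta<0$. For $S_n$ with a diverging scale, the limit is normal or is the integral over $[0,1]$ of an extremal process (Theorem 4.1). A non-normal limit exists if and only if $F$ is in a max-domain of attraction with index $\gamma>-1$. Thus convergence in law of the *sum* of the maxima to such a limit forces convergence in law of the maximum itself.

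For $N_n$, the non-normal limits are the reflections of these integrals with $-1<\gamma\le0$, together with normal convolutions at the single value $\gamma=-1/2$ (Theorem 4.2). All of them occur, and the Gompertz distribution already gives a non-normal limit. In the discrete setting of [10], either $N_n$ is asymptotically normal or no normalization makes it converge. An explicit condition on the failure rates decides which (Corollary 4.1).

The sufficiency of our conditions is the easier half. In the non-normal case it is close to the invariance principles of Lamperti [16] and Weissman [19]. For necessity, we extract joint subsequential limits at all times $nt$ and observe that they must have the same type. Alcalde *et al.* [1] use this general plan for sums of records, where the limits are functions of normal variables. Here the limits are additive functionals of an extremal process with an unknown monotone integrand, plus a Brownian term and an unknown contribution from the remote past. We identify the integrand through large deviations. As $t\to\infty$, the growth rate of the exponential moments is its Legendre transform, and constancy of type forces the integrand to be a power or a logarithm.

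Section 2 fixes the notation and describes the subsequential limits. Section 3 finds the possible limit laws, and Section 4 contains the main theorems. Examples are given in Section 5, and the standard results we use are collected in the Appendix.

## 2. Notation and preliminary results

A sequence $T_n$ *has a limit law* if $(T_n-b_n)/a_n\Rightarrow Y$ for some $a_n>0$, $b_n\in\mathbb R$ and non-degenerate $Y$, where $\Rightarrow$ denotes convergence in distribution. The *type* of $Y$ consists of the laws of $aY+b$ with $a>0$. The letter $C$ denotes constants which may change from line to line.

Let $x_F\le\infty$ be the right endpoint of $F$ and let $Q(u)=\inf\{x:F(x)\ge1-u\}$ for $0<u<1$. Then $Q(u)>x$ if and only if $u<1-F(x)$. We take $X_n=Q(U_n)$, with $U_n$ independent and uniform on $(0,1)$. If $W_n$ is the $k$th smallest of $U_1,\ldots,U_n$, then $M_n=Q(W_n)$.

We treat both statistics through a sum $T_n=\sum_{i=k+1}^n\eta_i$, defined from a non-decreasing function $g$ on $(0,\infty)$ which is bounded above. We write $p=g(0+)$.

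- **Case (S).** Here $g(u)=-Q(u\wedge\frac12)$, $\eta_i=g(W_{i-1})$ and $\kappa=0$. Then $p=-x_F$, and $T_{n+1}+S_n$ is almost surely constant from some index on.
- **Case (N).** Here $g(u)=1-F(Q(u)+\delta)$ for $u<1$, $g(u)=1$ for $u\ge1$, $\eta_i=\mathbf 1_{\{U_i<g(W_{i-1})\}}$ and $\kappa=1-p$. Then $T_n=N_n$ and $g(u)\ge u$ on $(0,1)$. Also, $p=0$ if and only if $x_F=\infty$. We exclude the trivial case $p=1$, in which $N_n=n-k$.

When $p$ is finite, put $h=g-p$ and

$$H(t)=\int_{1/t}^{1/2}\frac{h(u)}{u^2}\,du,\qquad V(t)=\int_{1/t}^{1/2}\frac{h(u)^2}{u^3}\,du,\qquad t\ge2.\tag{2.1}$$

We call the distinct values of $\{W_n,n\ge k\}$ *levels*. The *block* at level $u$ is the set of indices $i$ with $W_{i-1}=u$. Let $\tau(x)=\min\{n\ge k:W_n\le x\}$, so that $E\tau(x)=k/x$ for $0<x<1$. The indices $k<i\le\tau(x)$ make up the blocks at levels greater than $x$. Part (a) below is the classical structure of $k$th record values [9]. For its use with near-records, see Gouet *et al.* [13].

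**Proposition 2.1.** (a) *The levels form a Poisson process on $(0,1)$ with intensity $k\,du/u$. Given the levels, the strings $(\eta_i)$ in different blocks are independent. The block at level $u$ has a geometric length $L\ge1$ with mean $1/u$, and all its observations but the last are independent and uniform on $(u,1)$.*

(b) *For $c\in\mathbb R$, let $J$ be the sum of $\eta_i-c$ over a block at level $u$. Then*

$$EJ=\frac{g(u)-c}{u},\qquad E|J|^j\le j!\,C^j\left(\frac{(g(u)-c)^2}{u^2}+\frac{\kappa g(u)}u\right)^{j/2},\quad j\ge1,$$

*where $C$ does not depend on $u$, $c$ or $j$.*

**Proof.** (a) By induction, given the past of $W$ and the observations lying above the current level $u$, the $k-1$ observations below $u$ form a uniform sample from $(0,u)$. The block ends when a new observation falls below $u$. The next level is then the maximum of $k$ independent uniform variables on $(0,u)$. Hence the logarithms of the levels have independent exponential spacings of rate $k$, and (a) follows.

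(b) The mean is given by Wald's identity. Write $J=(g(u)-c)L+D$, where $D$ is the block sum of $\eta_i-g(u)$. We have $Ee^{uL/2}\le4$, and $D=0$ in case (S). In case (N), $Ee^{2\theta(\eta_i-g(u))}\le e^{4\theta^2g(u)}$ for $|\theta|\le1/2$, so optional stopping gives $Ee^{2\theta D-4\theta^2g(u)L}\le1$. For $\theta=\pm(u/(8g(u)))^{1/2}$, the Cauchy–Schwarz inequality yields $Ee^{\theta D}\le(Ee^{uL/2})^{1/2}\le2$. These exponential bounds imply the moment bounds. □

Now take a Poisson process of unit intensity on $(0,\infty)^2$, and let $\zeta(t)$ be the $k$th smallest ordinate among its points with abscissa at most $t$. As in Proposition 2.1, the values of $\zeta$ form a Poisson process on $(0,\infty)$ with intensity $k\,du/u$. Given these values, the holding times are independent, and exponential with rate $u$ at level $u$. Moreover, $rW_n\Rightarrow\zeta(t)$ when $r\to\infty$ and $n\sim rt$. Let $t_K=\inf\{t:\zeta(t)\le K\}$, and let $B$ be a standard Brownian motion independent of $\zeta$.

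For $\beta<1$ define

$$\ell_\beta(u)=\frac{u^\beta-1}{\beta},\qquad I_\beta=\int_0^1\ell_\beta(\zeta(s))\,ds,$$

with $\ell_0=\log$. The integral is finite, because $\zeta(s)\ge\zeta(1)$ and $E\zeta(s)^{b}=Cs^{-b}$ for $0<b<1$. The processes $\zeta(t\,\cdot)$ and $\zeta(\cdot)/t$ have the same law, so

$$\int_0^t\ell_\beta(\zeta(s))\,ds\overset{d}{=}t^{1-\beta}I_\beta+t\,\ell_\beta(1/t).\tag{2.2}$$

Let $\mathcal C$ be the class of non-decreasing, right-continuous $f:(0,\infty)\to\mathbb R$ with $f(1-)\le0\le f(1)$ and $\int_1^\infty f(u)^2u^{-3}du<\infty$. By monotonicity, such a function satisfies $f(u)=o(u)$ as $u\to\infty$, and $f(u)\le Cu$ for all $u$.

**Proposition 2.2.** *For $f\in\mathcal C$ and $t>0$, the limit*

$$A_f(t)=\lim_{K\to\infty}\left(\int_{t_K}^tf(\zeta(s))\,ds-k\int_1^K\frac{f(u)}{u^2}\,du\right)$$

*exists almost surely. For every $\theta>0$, $Ee^{\theta A_f(t)}$ is finite and*

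$$\lim_{t\to\infty}\frac1t\log Ee^{\theta A_f(t)}=f^*(\theta):=\sup_{u>0}\,(\theta f(u)-u).\tag{2.3}$$

**Proof.** If the upper limit $t$ is replaced by $t_1$, the expression in parentheses is a martingale in $K$ with variance $2k\int_1^Kf(u)^2u^{-3}du$. This proves that the limit exists.

Let $\varepsilon>0$, $z=f^*(\theta)+\varepsilon$ and $w=(\theta f-z)^+$, so that $w(u)\le(u-\varepsilon)^+$. For $t_K<t$,

$$\theta\int_{t_K}^tf(\zeta(s))\,ds\le z(t-t_K)+\int_{t_K}^\infty w(\zeta(s))\,ds.$$

Fatou's lemma and the exponential formula for Poisson processes give

$$Ee^{\theta A_f(t)-zt}\le\liminf_{K\to\infty}\exp\left(k\int_\varepsilon^K\frac{w(u)\,du}{u(u-w(u))}-k\theta\int_1^K\frac{f(u)}{u^2}\,du\right).$$

The first integrand equals $w/u^2+w^2/(u^2(u-w))$. We have $u-w\ge\varepsilon$ on the range of integration, $w=o(u)$, and $|w-\theta f|\le|z|$ on $[1,\infty)$. So the right-hand side is finite, and it does not depend on $t$. This proves finiteness and the upper bound in (2.3).

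For the lower bound, suppose that $u<\zeta(1)<u+\varepsilon$ and that there is no Poisson point in $(1,t]\times(0,u+\varepsilon)$. Then $A_f(t)\ge A_f(1)+(t-1)f(u)$. Hence

$$Ee^{\theta A_f(t)}\ge E\big[e^{\theta A_f(1)};\,u<\zeta(1)<u+\varepsilon\big]\,e^{(t-1)(\theta f(u)-u-\varepsilon)},$$

and (2.3) follows. □

We next rescale $T_n$. For real $r>2$, let $c_r=g(1/r)$ and define the non-decreasing function

$$v(r)=\int_{1/r}^\infty\left(\frac{(g(u)-c_r)^2}{u^2}+\frac{\kappa g(u)}{u}\right)\frac{du}u .\tag{2.4}$$

Suppose that $\alpha_r\to\infty$ and $v(r)=O(\alpha_r^2)$. Put

$$f_r(u)=\frac{r(g(u/r)-c_r)}{\alpha_r},\qquad \sigma_r^2=\frac{\kappa rc_r}{\alpha_r^2},\qquad s_r(u)^2=\frac{f_r(u)^2}{u^2}+\frac{\sigma_r^2+\kappa f_r(u)/\alpha_r}{u}.$$

Then $v(r)/\alpha_r^2=\int_1^\infty s_r(u)^2\,du/u$. Since $us_r(u)$ is non-decreasing on $[1,\infty)$, this integral is at least $s_r(u)^2/2$ for every $u\ge1$. Therefore, for large $r$,

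$$\sigma_r\le C,\qquad s_r(u)\le C,\qquad0\le f_r(u)\le Cu\qquad(u\ge1).\tag{2.5}$$

**Proposition 2.3.** *Suppose that, along a sequence $r\to\infty$, $\sigma_r\to\sigma$ and $f_r\to f$ at the continuity points of a finite, right-continuous, non-decreasing $f$. Then $f\in\mathcal C$. There are a subsequence and a random variable $Z$, independent of $(B,\zeta)$, such that for every $t>0$ and all integers $n\sim rt$,*

$$\frac{T_n-(n-k)c_r}{\alpha_r}-k\int_1^r\frac{f_r(u)}{u^2}\,du\ \Rightarrow\ \Xi(t):=Z+\sigma B(t)+A_f(t).\tag{2.6}$$

*Moreover, $Ee^{\theta|Z|}<\infty$ for some $\theta>0$. If $\lim_{K\to\infty}\limsup_r\int_K^\infty s_r(u)^2du/u=0$, then $Z=0$.*

*The same holds when $g$ is replaced by $g\vee c_r$ in the definition of $T_n$, and $f_r$ by $f_r^+$.*

**Proof.** Fatou's lemma and $f_r(1)=0$ give $f\in\mathcal C$. For an integer $1\le K<r$, write $\tau=\tau(K/r)$ and

$$Z_{r,K}=\frac1{\alpha_r}\sum_{i=k+1}^{\tau}(\eta_i-c_r)-k\int_K^r\frac{f_r(u)}{u^2}du,\qquad A_{r,K}=\frac1{\alpha_r}\sum_{i=\tau+1}^{\tau+n}(\eta_i-c_r)-k\int_1^K\frac{f_r(u)}{u^2}du.$$

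These variables are independent, since they depend on the blocks at levels in $(K/r,1)$ and in $(0,K/r]$, respectively.

By Proposition 2.1 and (2.5), $Z_{r,K}$ is a centered compound Poisson variable with

$$\log Ee^{\theta Z_{r,K}}\le C\theta^2\int_K^\infty s_r(u)^2\,\frac{du}u,\qquad|\theta|\le\theta_1,\tag{2.7}$$

for a fixed $\theta_1>0$. Choose a subsequence along which $Z_{r,K}\Rightarrow Z_K$ for every $K$. Then choose values $K\to\infty$ along which $Z_K\Rightarrow Z$. These choices do not involve $t$, and both assertions about $Z$ follow from (2.7).

We claim that, for fixed $K$,

$$A_{r,K}\Rightarrow\sigma B(t)+\int_{t_K}^{t_K+t}f(\zeta(s))\,ds-k\int_1^K\frac{f(u)}{u^2}\,du.\tag{2.8}$$

We may take the levels below $K/r$ to be the values of $\zeta$ below $K$, divided by $r$. If $\zeta$ spends time $e/u$ at $u$, we give the block at level $u/r$ the length $\lceil e/(-\log(1-u/r))\rceil\sim re/u$. Almost surely, $\zeta$ takes finitely many values on $[t_K,t_K+t+1]$, and all are continuity points of $f$. Hence, in this coupling,

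$$\frac1{\alpha_r}\sum_{i=\tau+1}^{\tau+n}(g(W_{i-1})-c_r)=\frac1r\sum_{i=\tau+1}^{\tau+n}f_r(rW_{i-1})\longrightarrow\int_{t_K}^{t_K+t}f(\zeta(s))\,ds$$

almost surely. This proves (2.8) in case (S).

In case (N), condition on $\zeta$, and hence on the levels and lengths of these blocks. Apart from the boundedly many indices which end a block, the $\eta_i$ are independent Bernoulli variables with parameters

$$q_i=\frac{g(W_{i-1})-W_{i-1}}{1-W_{i-1}},\qquad |q_i-g(W_{i-1})|\le K/r .$$

Uniformly in $\tau<i\le\tau+n$, we have $1-q_i\to\kappa$ and $q_i=c_r+O(\alpha_r/r)$. Thus $\alpha_r^{-2}\sum q_i(1-q_i)\to\sigma^2t$. By Lindeberg's theorem, the conditional law of $\alpha_r^{-1}\sum(\eta_i-g(W_{i-1}))$ tends to $N(0,\sigma^2t)$. This proves (2.8). As $K\to\infty$, the right-hand side of (2.8) tends to $\sigma B(t)+A_f(t)$ almost surely.

Finally, $Z_{r,K}+A_{r,K}$ differs from the left-hand side of (2.6) by

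$$R_{r,K}=\alpha_r^{-1}\sum_{i=n+1}^{n+\tau}(\eta_i-c_r).$$

We have $P[\tau>r/\sqrt K]\le k/\sqrt K$. For small fixed $x>0$ and large $r$, the event $x\le rW_{n+\lceil r\rceil}\le rW_n\le1/x$ has probability as close to one as we wish. On this event, if $\tau\le r/\sqrt K$, the terms $g(W_{i-1})-c_r$ contribute at most $C_x/\sqrt K$ to $|R_{r,K}|$. The remaining terms $\eta_i-g(W_{i-1})$ are martingale differences. On $\{rW_n\le1/x\}$ their conditional variances are at most $C_x\alpha_r^2/r$, by (2.5). Doob's inequality therefore gives

$$\lim_{K\to\infty}\limsup_rP[|R_{r,K}|>\varepsilon]=0\qquad\text{for all }\varepsilon>0,$$

and Theorem A.1(b) yields (2.6). Replacing $g$ by $g\vee c_r$ changes neither $c_r$ nor $s_r$ on $[1,\infty)$, so the same proof gives the last assertion. □

## 3. The possible limit laws

The first proposition is the central step of the paper.

**Proposition 3.1.** *Let $\sigma\ge0$ and $f\in\mathcal C$ be not both zero. Let $Z$ be independent of $(B,\zeta)$, with $Ee^{\theta Z}<\infty$ for some $\theta>0$, and let $Y$ be non-degenerate. Suppose that, for each $t>0$, $\Xi(t)=Z+\sigma B(t)+A_f(t)$ is either degenerate or of the type of $Y$. Then:*

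(a) *$f=c\,\ell_\beta$ for some $c\ge0$ and $\beta<1$, where $\beta=1/2$ if $\sigma>0$;*

(b) *$Y$ is of the type of $\sigma B(1)+cI_\beta$, and this type determines $\beta$ and the ratio $\sigma:c$.*

**Proof.** Let $\Lambda_t(\theta)=\log E\exp(\theta\sigma B(t)+\theta A_f(t))$. By Proposition 2.2,

$$\Lambda_t(\theta)/t\longrightarrow\psi(\theta):=\sigma^2\theta^2/2+f^*(\theta),\qquad\theta>0.\tag{3.1}$$

The function $\psi$ is convex, and $\psi(0+)=0$ because $f(u)\le Cu$. The function $f^*(\theta)/\theta=\sup_u(f(u)-u/\theta)$ is non-decreasing, with limits $f(0+)$ at zero and $f(\infty)$ at infinity. Consequently,

$$\psi(\theta)/\theta\ \text{ is non-decreasing and not constant.}\tag{3.2}$$

It follows that $\Xi(t)$ is non-degenerate for all $t$ from some $t_*$ on. For these $t$, write $\Xi(t)\overset d=\lambda_tY+\nu_t$ with $\lambda_t>0$.

*Step 1: $Y$ has all positive exponential moments.* Let $\theta_0=\sup\{\theta:Ee^{\theta Z}<\infty\}>0$. The corresponding supremum for $\Xi(t)$ is also $\theta_0$. If $\theta_0<\infty$, then $\lambda_t$ does not depend on $t$. Cancelling $Ee^{\theta Z}$, we get

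$$\Lambda_t(\theta)-\Lambda_{t_*}(\theta)=\theta(\nu_t-\nu_{t_*})$$

for $0<\theta<\theta_0$, and by analyticity for all $\theta>0$. By (3.1) this contradicts (3.2). Thus $\theta_0=\infty$, the function $\Lambda(x)=\log Ee^{xY}$ is finite for $x\ge0$, and

$$\big(\Lambda(\theta\lambda_t)+\theta\nu_t\big)/t\longrightarrow\psi(\theta),\qquad\theta>0.\tag{3.3}$$

*Step 2: removal of the centering.* Put

$$G(x)=x\Lambda'(x)-\Lambda(x),\qquad\chi(\theta)=\theta\psi'(\theta)-\psi(\theta),$$

where $\psi'$ is the right derivative. Convex functions which converge pointwise have converging derivatives wherever the limit is differentiable. So (3.3) gives

$$G(\theta\lambda_t)/t\longrightarrow\chi(\theta)\tag{3.4}$$

for all but countably many $\theta$.

The function $\chi$ is finite and non-decreasing. It is not identically zero, by (3.2). Also $\chi(0+)=0$, since $0\le\chi(\theta)\le\psi(2\theta)-2\psi(\theta)$. In the same way $G(0+)=0$. As $G'(x)=x\Lambda''(x)>0$ and $G$ is unbounded by (3.4), $G$ is an increasing bijection of $(0,\infty)$.

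Inverting (3.4), we find that $G^{-1}(tx)/\lambda_t$ has a finite positive limit for all but countably many $x\in(0,\chi(\infty))$. Taking ratios and applying Theorem A.2(a), we see that $G^{-1}$ is regularly varying with some index $\rho\ge0$. This index depends only on the type of $Y$. It follows that $G^{-1}(tx)/\lambda_t\to c_1x^\rho$ for all $x>0$, with $c_1>0$. If $\rho=0$, the left-hand side of (3.4) would tend to infinity for $\theta>c_1$. Hence $\rho>0$ and

$$\chi(\theta)=(\theta/c_1)^{1/\rho}.$$

*Step 3: recovery of $f$.* Since $(\psi(\theta)/\theta)'=\chi(\theta)/\theta^2$, the functions $\psi$ and $f^*$ are smooth, and

$$0\le\theta(f^*)'(\theta)-f^*(\theta)=(\theta/c_1)^{1/\rho}-\sigma^2\theta^2/2\qquad\text{for all }\theta>0.$$

If $\sigma>0$, letting $\theta\to0$ and $\theta\to\infty$ shows that $\rho=1/2$. In every case the right-hand side is therefore $c_2\theta^{1/\rho}$, with $c_2\ge0$. If $c_2=0$, then $f^*(\theta)/\theta$ is constant and $f=0$.

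Let $c_2>0$ and set $f(0)=f(0+)$. The function $\theta f(u)-u$ is upper semicontinuous on $[0,\infty)$ and tends to $-\infty$, so it attains its supremum at some $u_\theta$. The line $x\mapsto xf(u_\theta)-u_\theta$ supports $f^*$ at $\theta$. Therefore

$$f(u_\theta)=(f^*)'(\theta),\qquad u_\theta=\theta(f^*)'(\theta)-f^*(\theta)=c_2\theta^{1/\rho}.$$

Thus $u_\theta$ runs through the whole of $(0,\infty)$. Differentiation gives $f'(u_\theta)=1/\theta$, that is, $f'(u)=(c_2/u)^\rho$. This proves (a), with $\beta=1-\rho$.

*Step 4: the type.* By (2.2), $\Xi(t)$ has the law of $Z+t^\rho(\sigma B(1)+cI_\beta)$, up to a shift. The variable $\sigma B(1)+cI_\beta$ is non-degenerate by (3.1) and (3.2). Dividing by $t^\rho$ and letting $t\to\infty$, we see from Theorem A.1(a) that it has the type of $Y$.

We already know that this type determines $\beta$. The ratio $\sigma:c$ is in question only for $\beta=1/2$. Suppose that $\sigma B(1)+cI_{1/2}$ and $\sigma'B(1)+c'I_{1/2}$ have the same law up to a shift. Since $I_{1/2}\ge-2$,

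$$\theta^{-2}\log Ee^{-\theta(\sigma B(1)+cI_{1/2})}\longrightarrow\sigma^2/2\qquad\text{as }\theta\to\infty.$$

Hence $\sigma=\sigma'$, and comparison of the variances gives $c=c'$. □

**Remark 3.1.** By (2.2), the proposition applies with $Z=0$ to each law listed in it. So different values of $\beta$, or of $\sigma:c$, give different types. In particular, the law is normal only when $c=0$.

We now pass from subsequences to the whole sequence.

**Proposition 3.2.** *Suppose that $v(r)\to\infty$, and take $\alpha_r=v(r)^{1/2}$. Suppose that some sequence $T_n'$, with $T_n'-T_n$ bounded in probability, has a limit law. Then one of the following holds.*

(a) *$p$ is finite, $p=0$ in case (N), and $V$ is unbounded and slowly varying.*

(b) *As $r\to\infty$, $\sigma_r\to\sigma$, $f_r\to c\,\ell_\beta$ pointwise and $\alpha_{2r}/\alpha_r\to2^{1-\beta}$. Here $\beta<1$, the constants $\sigma,c\ge0$ are not both zero, and $\beta=1/2$ if $\sigma>0$.*

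**Proof.** Let $(T_n'-b_n)/a_n\Rightarrow Y$, with $Y$ non-degenerate.

*Step 1: compactness.* We show that $f_r(u)$ stays bounded for each $u<1$. Suppose instead that $f_r(u)\to-\infty$ along a sequence. Let $\hat T_n\ge T_n$ be the sum defined from $g\vee c_r$. Choose $t$ so small that $P[\zeta(t)>1]$ exceeds the largest mass of an atom of $Y$, and put $n=\lfloor rt\rfloor$. By (2.5), Helly's theorem and Proposition 2.3, $(\hat T_n-\hat b_r)/\alpha_r$ is tight along a subsequence, for some constants $\hat b_r$.

We have $\hat T_n=T_n$ on $\{W_n>1/r\}$, an event whose probability tends to $P[\zeta(t)>1]$. If $a_n/\alpha_r$ were unbounded, $Y$ would have an atom of at least this mass. Hence $a_n=O(\alpha_r)$, and $(T_n-b_n)/\alpha_r$ is tight. Since $\hat T_n-T_n$ vanishes with probability bounded away from zero, $(\hat T_n-T_n)/\alpha_r$ is tight without any centering.

On the other hand, the event $\{W_{\lfloor n/2\rfloor}\le u/r\}$ also has probability bounded away from zero. Put

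$$m_r=\tfrac n2\,(c_r-g(u/r))\sim\tfrac t2\,|f_r(u)|\,\alpha_r .$$

On this event, $\hat T_n-T_n\ge m_r$ in case (S). In case (N), the difference is at least the number of $i\in(n/2,n]$ with $g(u/r)\le U_i<c_r$. This number is binomial with mean at least $m_r$. As $m_r/\alpha_r\to\infty$, tightness is contradicted in both cases.

*Step 2: the limit points.* By Step 1 and (2.5), every sequence $r\to\infty$ has a subsequence along which $(\sigma_r,f_r)$ converges to some $(\sigma,f)$ and (2.6) holds. By Theorem A.1(a), each $\Xi(t)$ is degenerate or of the type of $Y$. So either $(\sigma,f)=(0,0)$, which we call the trivial limit point, or Proposition 3.1 applies. All non-trivial limit points have the same $\beta=1-\rho$ and the same ratio $\sigma:c$.

For a limit point, let $\mu=\sigma^2+\int_1^\infty f(u)^2u^{-3}du$. Fatou's lemma gives $\mu\le1$. For $t>1$, (2.4) yields

$$\begin{aligned}\frac{v(tr)}{v(r)}-1={}&\int_{1/t}^1\left(\frac{(f_r(u)-f_r(1/t))^2}{u^3}+\frac{\sigma_r^2+\kappa f_r(u)/\alpha_r}{u^2}\right)du\\&+\int_1^\infty\frac{f_r(1/t)^2-2f_r(1/t)f_r(u)}{u^3}\,du.\end{aligned}$$

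By (2.5) we may pass to the limit under the integrals. Since $\ell_\beta(u/t)-\ell_\beta(1/t)=t^{-\beta}\ell_\beta(u)$, we obtain along the subsequence

$$v(tr)/v(r)\longrightarrow1+\mu(t^{2\rho}-1).\tag{3.5}$$

At the trivial limit point, the limit is $1$.

*Step 3: all limit points are trivial.* Then $\sigma_r\to0$, $f_r\to0$, and $v$ is slowly varying. By telescoping,

$$\frac{r(c_r-p)}{\alpha_r}=\sum_{j\ge0}|f_{2^jr}(1/2)|\,\frac{\alpha_{2^jr}}{2^j\alpha_r}.\tag{3.6}$$

The right-hand side tends to zero. So $p$ is finite and $r^2h(1/r)^2=o(v(r))$. In case (N), $\sigma_r^2\ge\kappa pr/v(r)$ forces $p=0$, and then $g(u)/u\le h(u)^2/u^2$ for $u<1$. In both cases (2.4) gives $v(r)\le C(1+V(r))$. Thus $V$ is unbounded, and $rV'(r)=r^2h(1/r)^2=o(V(r))$ almost everywhere. This proves (a).

*Step 4: some limit point is non-trivial.* Let $x(r)=v(2r)/v(r)-1$ and $\Phi(x)=4^\rho x/(1+x)$. Applying (3.5) with $t=2$ and $t=4$ at every limit point, we get

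$$x(2r)=\Phi(x(r))+o(1).\tag{3.7}$$

Choose $\varepsilon\in(0,4^\rho-1)$ such that $x(r)>\varepsilon$ for arbitrarily large $r$. Since $\Phi$ is increasing and $\Phi(\varepsilon)>\varepsilon$, (3.7) provides $r_0$ with $x(2^jr_0)>\varepsilon$ for all $j\ge0$. By monotonicity of $v$, $v(4r)/v(r)>1+\varepsilon$ for all $r\ge r_0$.

By (3.5), $\mu$ is therefore bounded away from zero over all limit points, and so $\liminf x(r)>0$. By (3.7), this lower limit is a fixed point of $\Phi$, hence equals $4^\rho-1$. Thus $\mu=1$ at every limit point. Together with $\beta$ and $\sigma:c$, this determines the limit point uniquely, and (b) follows. □

## 4. Domains of attraction

Two further propositions give the sufficiency of the conditions found above.

**Proposition 4.1.** *Let $p$ be finite, with $p=0$ in case (N).*

(a) *If $V$ is unbounded and slowly varying, then $(T_n-np-kH(n))/d_n\Rightarrow N(0,1)$. Here $d_n^2=2kV(n)$ in case (S) and $d_n^2=k(2V(n)-H(n))$ in case (N).*

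(b) *If $V$ is bounded, then $T_n-np-kH(n)$ converges in probability.*

**Proof.** Let $\Gamma(x)=\sum_{i=k+1}^{\tau(x)}(\eta_i-p)$. By Proposition 2.1, this is a compound Poisson variable with mean $kH(1/x)$ plus a constant. The terms $\eta_i-p$ are non-negative. Hence, for large $K$ and with probability close to one, both $T_n-(n-k)p$ and $\Gamma(1/n)$ lie between $\Gamma(K/n)$ and $\Gamma(1/(Kn))$. By the Cauchy–Schwarz inequality, the difference of these bounds has mean at most

$$k\,(2\log K)^{1/2}\,\big(V(Kn)-V(n/K)\big)^{1/2}.$$

This is $o(V(n)^{1/2})$ in (a) and $o(1)$ in (b). It therefore suffices to study $\Gamma(1/n)$.

In case (S), the jump at level $u$ is $h(u)L$, with second moment $(2-u)h(u)^2/u^2$. In case (N), it is geometric with mean $m=g(u)/u\ge1$ and second moment $2m^2-m$. Under (a), it follows that $\operatorname{Var}\Gamma(1/n)\sim d_n^2\ge kV(n)$. Also,

$$\tfrac38\,r^2h(1/r)^2\le V(r)-V(r/2)=o(V(r)),\tag{4.1}$$

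so $\sup_{1/n\le u\le1}h(u)/u=o(d_n)$. The jump at level $u$ has third moment at most $C(h(u)/u)^3$. The Lévy measure of $\Gamma(1/n)$ thus has third moment $o(d_n^3)$, which gives asymptotic normality. Under (b), $\Gamma(1/n)-E\Gamma(1/n)$ is a martingale bounded in $L^2$, and so it converges. □

We say that $g$ satisfies $(R_\beta)$ if there is a positive function $a$ such that

$$\frac{g(u/r)-g(1/r)}{a(r)}\longrightarrow\ell_\beta(u)\qquad\text{as }r\to\infty,\text{ for all }u>0.\tag{$R_\beta$}$$

**Proposition 4.2.** *Suppose that $\alpha_r\to\infty$, $\sigma_r\to\sigma$ and $f_r\to c\,\ell_\beta$ pointwise, with $\beta<1$ and $c\ge0$. Suppose also that, for some $b\in(0,1)$, $f_r(u)\le Cu^b$ for all $u\ge1$ and large $r$. Then*

$$(T_n-nc_n)/\alpha_n\Rightarrow\sigma B(1)+cI_\beta .$$

*Under $(R_\beta)$ with $\beta<1$, the hypotheses on $\alpha_r$ and $f_r$ hold with $\alpha_r=ra(r)$ and $c=1$.*

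**Proof.** We have $s_r(u)^2\le Cu^{b-1}$ for $u\ge1$. So $v(r)=O(\alpha_r^2)$, and Proposition 2.3 applies along any sequence, with $Z=0$. By dominated convergence, the integral in (2.6) tends to $\int_1^\infty c\,\ell_\beta(u)u^{-2}du$, which cancels the compensator in $A_{c\ell_\beta}(1)$. The bound $f_r(r)\le Cr^b$ shows that $c_r=o(\alpha_r)$. Taking $r=n$ proves the convergence. The last assertion follows from Lemma A.1. □

We can now give the main results. Let $\mathcal D_\gamma$ denote the max-domain of attraction with extreme value index $\gamma$. By [7, Theorem 1.1.6], $F\in\mathcal D_\gamma$ if and only if, for some positive function $a$,

$$\frac{Q(1/(rx))-Q(1/r)}{a(r)}\longrightarrow\frac{x^\gamma-1}\gamma\qquad\text{for all }x>0.\tag{4.2}$$

This is exactly $(R_{-\gamma})$ in case (S).

**Theorem 4.1.** *Let $F$ be any non-degenerate distribution and let $k\ge1$. When $x_F<\infty$, define $H$ and $V$ by (2.1) with $h(u)=x_F-Q(u)$. Then $S_n$ has a limit law if and only if one of the following mutually exclusive conditions holds.*

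(a) *$F\in\mathcal D_\gamma$ for some $\gamma>-1$. In this case, with $a$ as in (4.2),*

$$\frac{S_n-nQ(1/n)}{na(n)}\Rightarrow-I_{-\gamma}=\int_0^1\frac{\zeta(s)^{-\gamma}-1}{\gamma}\,ds,$$

*where the integrand is $-\log\zeta(s)$ for $\gamma=0$. These limits are non-normal and of different types.*

(b) *$x_F<\infty$, and $V$ is unbounded and slowly varying. In this case*

$$\frac{S_n-nx_F+kH(n)}{\sqrt{2kV(n)}}\Rightarrow N(0,1).$$

(c) *$x_F<\infty$ and $V$ is bounded. In this case $S_n-nx_F+kH(n)$ converges in probability to a non-degenerate random variable.*

**Proof.** Recall that $S_n+T_{n+1}$ is eventually constant and that $\sigma_r=0$. The three convergences follow from Propositions 4.1 and 4.2. The limit in (c) is non-degenerate: $x_F-Q(u)>0$ for $u$ near $1$, so the blocks at these levels contribute an independent non-degenerate summand. The assertions about types follow from Remark 3.1. Together with Theorem A.1(a), they show that the cases exclude each other.

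Conversely, suppose that $S_n$ has a limit law. If $v$ is bounded, monotone convergence in (2.4) shows that $p$ is finite and $V$ is bounded, which is (c). Otherwise, apply Proposition 3.2 to $T_n'=-S_{n-1}$. Its first alternative is (b). In its second alternative $\sigma=0$, so $c>0$ and $(R_\beta)$ holds with $a(r)=c\alpha_r/r$. This is (a), with $\gamma=-\beta$. □

**Theorem 4.2.** *Let $F$ be any distribution, $k\ge1$ and $\delta<0$. Put $g(u)=1-F(Q(u)+\delta)$, suppose that $p=g(0+)<1$, and define $H$ and $V$ by (2.1) with $h=g-p$. Then $N_n$ has a limit law if and only if one of the following mutually exclusive conditions holds.*

(a) *$g$ satisfies $(R_\beta)$ for some $\beta\in[0,1)$ and, if $p>0$, $h(u)/\sqrt u\to\infty$ as $u\downarrow0$. In this case*

$$\frac{N_n-ng(1/n)}{na(n)}\Rightarrow I_\beta .$$

(b) *$p>0$ and $h(u)/\sqrt u\to\lambda\in[0,\infty)$ as $u\downarrow0$. In this case*

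$$\frac{N_n-np}{\sqrt n}\Rightarrow\sqrt{p(1-p)}\,B(1)+\lambda\int_0^1\sqrt{\zeta(s)}\,ds .$$

(c) *$p=0$ and $V$ is slowly varying. In this case*

$$\frac{N_n-kH(n)}{\sqrt{k(2V(n)-H(n))}}\Rightarrow N(0,1).$$

*The limit is normal exactly in case* (c) *and in case* (b) *with $\lambda=0$.*

**Proof.** Since $g(u)\ge u$, we have $v(r)\ge\kappa\log r$. If $p=0$, we also have $V(r)\ge\log(r/2)$.

We begin with sufficiency. Part (c) is Proposition 4.1(a). For (b), take $\alpha_r=\sqrt r$. Then $\sigma_r^2\to p(1-p)$, $f_r(u)\to\lambda(\sqrt u-1)$, and $f_r(u)\le C\sqrt u$ for $u\ge1$. Since $\sqrt n\,(c_n-p)\to\lambda$, Proposition 4.2 gives the result.

For (a), take $\alpha_r=ra(r)$. By Proposition 4.2 it suffices to check that

$$\sigma_r^2=\frac{\kappa\,(p+h(1/r))}{ra(r)^2}\longrightarrow0.$$

If $\beta=0$, then $ra(r)^2\to\infty$ by Lemma A.1. If $\beta>0$, that lemma shows that $h(1/r)$ has the same order as $a(r)$ and that $ra(r)\to\infty$. The term containing $p$ then tends to zero by the hypothesis on $h(u)/\sqrt u$.

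For necessity, apply Proposition 3.2. Its first alternative is (c), so consider the second.

If $\sigma=0$, then $(R_\beta)$ holds with $a(r)=c\alpha_r/r$. Since $g$ is bounded, Lemma A.1 gives $\beta\ge0$. If moreover $p>0$, then $\sigma_r\to0$ implies $\alpha_r/\sqrt r\to\infty$. Hence $\sqrt r\,h(2/r)\ge f_r(2)\alpha_r/\sqrt r\to\infty$, and (a) holds.

If $\sigma>0$, then $\alpha_{2r}/\alpha_r\to\sqrt2$. By dominated convergence in (3.6), $rh(1/r)/\alpha_r$ has a finite limit. Therefore $\sigma_r^2=\kappa pr/\alpha_r^2+o(1)$. It follows that $p>0$ and $\alpha_r\sim\sqrt{\kappa pr}/\sigma$. So $\sqrt r\,h(1/r)$ has a finite limit, which is (b).

The remaining assertions follow from Remark 3.1. □

In discrete models the classification reduces to a single condition.

**Corollary 4.1.** *Let $F$ be concentrated on the non-negative integers, with positive mass at each of them, and let $\delta$ be a negative integer. Put $y_j=1-F(j)$, let $r_j=1-y_j/y_{j-1}$ be the failure rate, and let $\omega_j=y_{j+\delta}/y_j$. Then $N_n$ has a limit law if and only if*

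$$\omega_j^2\Big/\sum_{i=0}^jr_i\omega_i^2\longrightarrow0,\tag{4.3}$$

*and the limit is then normal.*

**Proof.** Here $p=0$, and $g(u)=y_{j+\delta}$ for $y_j\le u<y_{j-1}$. Suppose that $(R_\beta)$ holds with $\beta<1$. Continuity of $\ell_\beta$ gives $g(u)-g(u-)=o(a(1/u))$. Also $a(1/u)=O(g(u))$, because $g(u)\ge g(u)-g(u/2)$. Taking $u=y_j$, we find that $r_j\to0$. Then $g(u)\sim u$ and $a(r)=O(1/r)$, contrary to Lemma A.1. So only case (c) of Theorem 4.2 can occur.

By (4.1) and the formula for $V'$, $V$ is slowly varying if and only if $(g(u)/u)^2=o(V(1/u))$. Direct integration gives

$$V(1/y_j)=\tfrac12\sum_{i=0}^jr_i(2-r_i)\omega_i^2+O(1),$$

which tends to infinity. Taking $u=y_j$ shows that (4.3) is necessary. It is sufficient because $g(u)/u\le\omega_j$ and $V(1/u)\ge V(1/y_j)-\omega_j^2/2$ for $y_j\le u<y_{j-1}$. □

**Remark 4.1.** Condition (4.3) holds if $\omega_j$ is bounded. It also holds if $r_j\to1$ and $\omega_j/\omega_{j-1}\to1$. For $k=1$, these two situations include those of [10, Theorem 3.1].

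## 5. Examples

**Example 5.1** *(Gompertz)*. Let $1-F(x)=\exp(-e^x)$, $x\in\mathbb R$. Then $g(u)=u^\beta$ with $\beta=e^\delta$, and Theorem 4.2(a) gives

$$N_n/n^{1-\beta}\Rightarrow\int_0^1\zeta(s)^\beta\,ds .$$

As $\delta$ varies, this one distribution produces every $\beta\in(0,1)$. For $k=1$ and $\beta=1/j$, the limit is, up to scale, the law found by Cai *et al.* [6] for the $j$-cut number of a path.

**Example 5.2** *(Bounded support)*. Let $1-F(x)=(1-x)^b$ on $[0,1]$, with $b>0$, and let $\delta=-d\in(-1,0)$. Then $p=d^b$ and $h(u)\sim bd^{b-1}u^{1/b}$.

- For $b<2$, the limit of $N_n$ is normal.
- For $b=2$, it is the convolution in Theorem 4.2(b), with $\lambda=2d$.
- For $b>2$, it has the type of $I_{1/b}$.

When $b=2$, changing the density near $1-d$ while keeping $p$ fixed produces any $\lambda>0$. If instead $1-F(x)=\exp(-x/(1-x))$ on $[0,1)$, then $(R_0)$ holds with $a(r)=F'(1-d)/(\log r)^2$. Together with Example 5.1, this shows that every type in Theorem 4.2 occurs.

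**Example 5.3** *(Normal and rounded normal)*. Let $\xi$ be standard normal. If $X_1$ is distributed as $|\xi|$, then $g(u)/u\sim\exp(|\delta|Q(u)-\delta^2/2)$ is slowly varying. So is $V$, and $N_n$ is asymptotically normal. If $X_1$ is distributed as $\lfloor|\xi|\rfloor$ and $\delta$ is a negative integer, then $\omega_j\sim Ce^{|\delta|j}$ and (4.3) fails. In particular, the number of weak records of the rounded observations has no limit law under any centering and scaling.

**Example 5.4** *(Exponential, geometric and Poisson)*. For standard exponential observations, Theorem 4.1(a) gives $S_n/n-\log n\Rightarrow-\int_0^1\log\zeta(s)\,ds$. The geometric and Poisson laws have unbounded support and belong to no max-domain of attraction [17, Section 1.7]. For them, $S_n$ has no limit law.

## 6. Concluding remarks

The proof of Theorem 4.2 uses only that $g$ is non-decreasing and that $u\le g(u)\le1$. It therefore applies to weak records from any distribution, with $g(u)=P[X_1\ge Q(u)]$. It also applies to positive observations exceeding $cM_{i-1}$, where $0<c<1$. Applied to $-X_n$, Theorem 4.1 classifies the limit laws of the sums of minima studied in [8, 14, 15].

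We have not treated $\delta>0$, where $g(u)\le u$ and the contribution of a block depends on the observation which ends it. Nor have we considered ranks $k$ which grow with $n$.

## Appendix: Weak convergence and regular variation

**Theorem A.1.** (a) (Convergence of types; [17, Theorem 1.2.3].) *If $(T_n-b_n)/a_n\Rightarrow Y$ and $(T_n-b_n')/a_n'\Rightarrow Y'$, with $a_n,a_n'>0$ and both limits non-degenerate, then $a_n'/a_n$ has a finite positive limit and $Y'$ is of the type of $Y$.*

(b) ([4, Theorem 3.2].) *Suppose that $\xi_{r,K}\Rightarrow\xi_K$ as $r\to\infty$ and that $\xi_K\Rightarrow\xi$ as $K\to\infty$. If $\lim_K\limsup_rP[|\xi_{r,K}-\xi_r'|>\varepsilon]=0$ for all $\varepsilon>0$, then $\xi_r'\Rightarrow\xi$.*

**Theorem A.2** (Bingham *et al.* [5], Theorems 1.4.1 and 1.5.3). *Let $\varphi$ be measurable and eventually positive.*

(a) *If $\varphi(tx)/\varphi(t)$ has a finite positive limit as $t\to\infty$ for all $x$ in a set of positive measure, then $\varphi$ is regularly varying.*

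(b) *If $\varphi$ is regularly varying with positive index and bounded on bounded sets, then $\sup_{s\le t}\varphi(s)\sim\varphi(t)$.*

**Lemma A.1.** *Let $g$ be non-decreasing and bounded above, and suppose that it satisfies $(R_\beta)$ with $\beta<1$. Then $a$ is asymptotic to a regularly varying function of index $-\beta$. For any $b\in(\beta\vee0,1)$,*

$$g(u/r)-g(1/r)\le Cu^ba(r)\qquad\text{for all }u\ge1\text{ and large }r.$$

*If $\beta>0$, then $p$ is finite and $h(1/r)$ has the same order as $a(r)$.*

**Proof.** Let $\Delta(r)=g(2/r)-g(1/r)$. From $(R_\beta)$, $\Delta(tr)/a(r)\to t^{-\beta}\ell_\beta(2)$, which proves the first assertion. Theorem A.2(b), applied to $r^b\Delta(r)$, gives $\Delta(2^{-i}r)\le2^{ib+1}\Delta(r)$ for all $i\ge0$ and large $r$. Summing over $i<j$ gives the bound for $u=2^j$, and monotonicity extends it to all $u\ge1$. Finally, $g(1/r)-p=\sum_{j\ge1}\Delta(2^jr)$, and $\Delta(2r)/\Delta(r)\to2^{-\beta}<1$ when $\beta>0$. □
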